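\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Prb}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\scL}{\mathscr{L}}
\newcommand{\scA}{\mathscr{A}}
\newcommand{\scB}{\mathscr{B}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{Symmetries of random finite lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random lattices, automorphisms, unlabelled enumeration}

\begin{document}

\begin{abstract}
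We consider a uniformly random lattice with $n$ elements, labelled or unlabelled, and prove that it has a non-trivial automorphism with probability $2^{-\Theta(\sqrt n)}$. Thus almost all finite lattices are rigid, as conjectured by Hopkins and Lewis (2025). We also describe the exceptions: a typical non-rigid lattice arises from a lattice with $n-2$ elements by inserting two interchangeable elements. It follows that the labelled and unlabelled models are asymptotically equivalent. Further applications concern the growth of the number of lattices, self-duality and sublattices. The corresponding rigidity theorem for partial orders is due to Pr\"omel (1987).
\end{abstract}

\maketitle

\section{Introduction}

A finite \emph{lattice} is a finite partially ordered set in which any two elements have a join and a meet. There are two natural models for a random lattice with $n$ elements. The \emph{labelled} model is uniform on the lattice orders of a fixed set, and the \emph{unlabelled} model is uniform on their isomorphism classes. Encoding arguments are easiest in the first model, whereas the computer enumerations \cite{HR,GT} concern the second. The two differ because of automorphisms. A structure whose only automorphism is the identity is called \emph{rigid}.

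Almost all members of many classical families are rigid. This holds for graphs \cite{ER} and for maps \cite{RW}. Pr\"omel \cite{Pr} proved it for partial orders, building on their precise enumeration by Kleitman and Rothschild \cite{KR}. Lattices form a vanishing proportion of all partial orders, and their number is known far less accurately. Klotz and Lucht \cite{KL} and Kleitman and Winston \cite{KW80} showed that it lies between $1.27^{n^{3/2}}$ and $6.12^{n^{3/2}}$ for large $n$. The gap between these bounds is much larger than the factor $n!$ that is at stake when labels are removed. Hopkins and Lewis \cite[Sec.~3]{HL} recently stated the expectation that almost all finite lattices are nevertheless rigid. We are not aware of an earlier result in this direction.

This paper proves that conjecture for both models, determines the order of the exponent in the probability of failure, and identifies the typical non-rigid lattice. The main difficulty is that neither the asymptotic number of lattices nor a structural description of a random lattice is available to us.

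Our plan is taken from the work of Ramzews and Stufler \cite{RS} on unrooted plane trees. They view the unlabelled object as the shape of a random labelled object equipped with an automorphism. A non-trivial automorphism forces some branches of the tree to be copies of others. Comparing radii of convergence shows that this is exponentially unlikely, so the two models are close in total variation. Lattices have no branches, and their generating series diverges. We let irreducible elements play the part of the branches, and we replace the comparison of radii by a bound on the ratio of consecutive coefficients. Recovering a symmetric object from a part of each orbit is also a step in the work of Pendavingh and van der Pol \cite{PP} on matroids.

\section*{Outline of the paper}

Section~\ref{sec:main} contains the main theorem, and Section~\ref{sec:strategy} the two lemmas behind it. Applications are stated in Section~\ref{sec:app}. After collecting some tools in Section~\ref{sec:prelim}, we prove the main theorem in Section~\ref{sec:proof} and the applications in Section~\ref{sec:proofapp}.

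\section*{Notation}

We write $[n]=\{1,\dots,n\}$, take logarithms to base $2$, and denote the total variation distance by $\dtv$. Implied constants are absolute. The expression $2^{-\Theta(f(n))}$ stands for a quantity between $2^{-Cf(n)}$ and $2^{-cf(n)}$ for some $C,c>0$ and all large $n$.

All lattices are finite and non-empty, with least element $\hat0$ and greatest element $\hat1$. Subsets carry the induced order. A \emph{sublattice} is a non-empty subset closed under joins and meets. An \emph{up-set} is a subset that contains everything above any of its elements. If $x<y$ with nothing strictly in between, then $(x,y)$ is a \emph{cover pair}, $y$ is an \emph{upper cover} of $x$, and $x$ is a \emph{lower cover} of $y$. An element is \emph{join-irreducible} if it has exactly one lower cover, and \emph{meet-irreducible} if it has exactly one upper cover. It is \emph{irreducible} if it has at least one of these properties, and \emph{doubly irreducible} if it has both.

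\section{Main result}\label{sec:main}

Let $\scL_n$ be the set of lattices on $[n]$, let $\ell_n=|\scL_n|$, and let $u_n$ be the number of isomorphism classes. We denote by $\cL_n$ a uniform element of $\scL_n$, by $\tilde\cL_n$ its isomorphism class, and by $\cU_n$ a uniformly chosen isomorphism class.

There is a simple way of creating a symmetry. Given a lattice $K$ and elements $a<b$ of $K$, form the ordered set $K^{a,b}$ by adding two incomparable \emph{twins}. Each twin lies above precisely the elements $z\le a$ of $K$, and below precisely the elements $z\ge b$.

\begin{proposition}\label{pr:twins}
The ordered set $K^{a,b}$ is a lattice, and exchanging the twins is an automorphism. Conversely, if the transposition of two elements $e,f$ is an automorphism of a lattice $L$, then $K=L\setminus\{e,f\}$ is a lattice and $L=K^{a,b}$ for a unique pair $a<b$.
\end{proposition}

For $n\ge4$, let $w_n$ be the number of triples $(K,a,b)$ with $K\in\scL_{n-2}$ and $a<b$ in $K$. Let $\cS_n$ be the isomorphism class of $K^{a,b}$ for a uniformly chosen triple, and set
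\[
\delta_n=\binom n2\frac{w_n}{\ell_n}.
\]

\begin{theorem}\label{te:main}
We have $\delta_n=2^{-\Theta(\sqrt n)}$ and, as $n\to\infty$,
\begin{equation}\label{eq:main}
\Prb(\cU_n\text{ is not rigid})\sim2\delta_n,\qquad
\Prb(\cL_n\text{ is not rigid})\sim\delta_n,\qquad
\dtv(\cU_n,\tilde\cL_n)\sim\delta_n .
\end{equation}
Moreover, there is a constant $c>0$ such that for all large $n$
\begin{equation}\label{eq:cond}
\dtv\big((\cU_n\mid \cU_n\text{ is not rigid}),\ \cS_n\big)\le 2^{-c\sqrt n}.
\end{equation}
\end{theorem}

Thus almost all lattices are rigid, and among those that are not, almost all owe their symmetry to a single pair of twins. Any isomorphism-invariant event has the same probability in the two models, up to an additive error $(1+o(1))\delta_n$.

\section{Proof strategy}\label{sec:strategy}

The first main lemma measures how much information one element of a lattice carries. The bounds of \cite{KL,KW80} show that this is of order $\sqrt n$ bits on average over $n$. We need it for every single $n$.

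\begin{lemma}\label{le:ratio}
There are constants $C_1,c_1>0$ such that for all large $n$
\[
2^{c_1\sqrt n}\le \ell_n/\ell_{n-1}\le 2^{C_1\sqrt n}.
\]
\end{lemma}

For the lower bound we describe a lattice by small generating sets for the up-sets of its elements. Since there are many lattices, some generating set is typically large, and each of its subsets gives a different way of inserting a new element. The upper bound is an entropy argument. It is needed only to show that $\delta_n$ is not smaller than claimed.

For a permutation $\sigma$ of $[n]$, let $\fix(\sigma)$ count the lattices in $\scL_n$ having $\sigma$ as an automorphism. By Proposition~\ref{pr:twins}, $\fix(\sigma)=w_n$ for each transposition. Let $R_n$ be the sum of $\fix(\sigma)$ over all permutations that move at least three points.

\begin{lemma}\label{le:sym}
We have $R_n\le 2^{O(n^{1/3}\log n)}\,\ell_{n-3}$.
\end{lemma}

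Here we distinguish two cases. If an automorphism moves many irreducible elements, then many of them are copies of others and may be deleted with almost no loss of information. If it moves few, then the lattice is nearly determined by the sublattice of fixed points. Since $w_n\ge\ell_{n-2}$, the two lemmas show that transpositions outweigh all other non-trivial symmetries.

\begin{remark}
We do not determine the constant in the exponent of $\delta_n$, nor whether $n^{-1/2}\log\delta_n$ converges. Our insertions do not preserve gradedness, so we obtain nothing for the subclass of graded lattices. We conjecture that almost all lattices are also simple, that is, have no non-trivial congruence.
\end{remark}

\section{Applications}\label{sec:app}

The results of this section are proved in Section~\ref{sec:proofapp}.

\subsection{Enumeration and semilattices}

The unlabelled count reduces to the labelled one, with an explicit second term.

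\begin{corollary}\label{co:enum}
As $n\to\infty$,
\[
u_n=\frac{\ell_n}{n!}\big(1+(1+o(1))\delta_n\big)
\qquad\text{and}\qquad
\log\frac{u_n}{u_{n-1}}=\Theta(\sqrt n).
\]
A uniformly random semilattice with $n$ elements, labelled or unlabelled, fails to be rigid with probability $2^{-\Theta(\sqrt n)}$.
\end{corollary}

\subsection{Self-dual lattices}

A lattice is \emph{self-dual} if it is isomorphic to the lattice obtained by reversing its order. Such a symmetry is much rarer than an automorphism.

\begin{theorem}\label{te:dual}
Each of $\cU_n$ and $\cL_n$ is self-dual with probability $2^{-\Theta(n^{3/2})}$.
\end{theorem}

\subsection{Sublattices and vertical sums}

A lattice is \emph{vertically indecomposable} if no element other than $\hat0$ and $\hat1$ is comparable to all elements. The enumeration of lattices reduces to this case \cite{HR}.

\begin{theorem}\label{te:sub}
There are constants $\alpha,c>0$ such that for large $n$ the lattice $\cU_n$ has the following properties with probability at least $1-2^{-c\sqrt n}$.
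\begin{enumerate}
\item Every proper sublattice has at most $(1-\alpha)n$ elements. In particular, no element is doubly irreducible.
\item It is vertically indecomposable.
\item It has at least $\alpha n$ join-irreducible and at least $\alpha n$ meet-irreducible elements.
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Irreducible elements}

We use some standard facts, for which see \cite{DP}. A finite ordered set with a greatest element and all pairwise meets is a lattice, and dually. Every element of a lattice is the join of the join-irreducible elements below it, and dually. A finite order is the reflexive transitive closure of its cover pairs. The fixed points of an automorphism form a sublattice containing $\hat0$ and $\hat1$.

\begin{lemma}\label{le:irr}
\begin{enumerate}
\item If $F$ is a set of join-irreducible elements of a lattice $L$, then $L\setminus F$ is a lattice.
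\item Let $P\subset[n]$ carry a partial order. At most $(n-|P|)!$ lattices in $\scL_n$ induce this order on $P$ and have all their irreducible elements in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $L\setminus F$ contains $\hat0$ and is closed under joins.

(2) This is the Dedekind--MacNeille completion. In any such lattice, the map $x\mapsto\{p\in P: p\le x\}$ is an order embedding, because $P$ contains the join-irreducible elements. It turns meets into intersections, and every element is a meet of elements of $P$. Its image therefore consists of all intersections of sets $\{p\in P:p\le q\}$ with $q\in P$, the empty intersection being $P$. This family depends on the order of $P$ only. Hence any two such lattices differ by a permutation that fixes $P$ pointwise.
\end{proof}

\subsection{Square-free relations}

We call a set of ordered pairs \emph{square-free} if it contains no product $\{x,x'\}\times\{z,z'\}$ with $x\ne x'$ and $z\ne z'$. The cover pairs of a lattice are square-free, since a common upper cover of two distinct elements is their join. A square-free relation on $m$ points may be viewed as a bipartite graph on $2m$ vertices without $4$-cycles. We use the following case of a theorem of Morris and Saxton.

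\begin{theorem}[{\cite[Thm.~1.2]{MS}}]\label{te:ms}
For each $\gamma>0$ there is a constant $A$ with the following property. For all large $N$ there is a family of at most $2^{\gamma N^{3/2}}$ graphs on $[N]$, each with at most $AN^{3/2}$ edges, such that every graph on $[N]$ without $4$-cycles is a subgraph of one of them.
\end{theorem}

\begin{lemma}\label{le:square}
\begin{enumerate}
\item There is a constant $C_0$ such that for all $m\ge1$ there are at most $2^{C_0m^{3/2}}$ square-free relations on $m$ points.
\item For each $\gamma>0$ there is an $\epsilon>0$ such that for large $m$ at most $2^{\gamma m^{3/2}}$ of them have fewer than $\epsilon m^{3/2}$ pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim, which goes back to \cite{KW82}, is immediate from Theorem~\ref{te:ms}. For the second, apply that theorem with $N=2m$ and $\gamma/6$ in place of $\gamma$. The family has at most $2^{\gamma m^{3/2}/2}$ members. Each has at most $(3eA/\epsilon)^{\epsilon m^{3/2}}$ edge subsets of size below $\epsilon m^{3/2}$, and this is at most $2^{\gamma m^{3/2}/2}$ for small $\epsilon$.
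\end{proof}

Together with the lower bound of \cite{KL}, which comes from subgraphs of incidence graphs of projective planes, this gives a constant $c_0>0$ such that for large $n$
\begin{equation}\label{eq:count}
c_0n^{3/2}\le\log\ell_n\le C_0n^{3/2}.
\end{equation}

\subsection{Symmetries}

A \emph{symmetry} is a pair $(L,\sigma)$ with $L\in\scL_n$ and $\sigma\in\Aut(L)$. The isomorphism class of $L$ has $n!/|\Aut(L)|$ members, so it accounts for exactly $n!$ symmetries. Hence $\cU_n$ is distributed like the shape of a uniformly random symmetry, which is the starting point of \cite{RS}. Sorting the symmetries by the number of points they move gives
\begin{equation}\label{eq:burnside}
n!\,u_n=\ell_n+\binom n2w_n+R_n .
\end{equation}

\section{Proof of the main result}\label{sec:proof}

\subsection{Inserting an element (Proof of Proposition~\ref{pr:twins})}

Let $L$ be a lattice and $x\ne\hat1$ an element. Put $N_x=\{z\in L:z>x\}$. We call a set $U\subset N_x$ \emph{$x$-closed} if it is an up-set, contains $\hat1$, and satisfies
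\[
u\wedge v\in U\cup\{x\}\qquad\text{for all }u,v\in U.
\]
For $x=\hat0$, the next construction is the addition of an atom used by Heitzig and Reinhold \cite{HR} to generate lattices.

\begin{lemma}\label{le:insert}
Let $U$ be $x$-closed. Add a new element $y$ to $L$, lying above precisely the elements $z\le x$ and below precisely the elements of $U$. The result is a lattice.
\end{lemma}

\begin{proof}
We obtain a partial order because $U$ is an up-set contained in $N_x$, and $\hat1$ is its greatest element. The meet of $y$ and $z\in L$ is $y$ if $z\in U$, and $x\wedge z$ otherwise. Two elements $u,v\in L$ acquire $y$ as a new common lower bound only if both lie in $U$. In that case either $u\wedge v\in U$, and this element remains their meet, or $u\wedge v=x$, and $y$ becomes their meet.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:twins}]
The set $\{z:z\ge b\}$ is $a$-closed in $K$, and it remains so after the first twin has been inserted. Two applications of Lemma~\ref{le:insert} show that $K^{a,b}$ is a lattice. Exchanging the twins clearly preserves its order.

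Conversely, suppose that exchanging $e$ and $f$ is an automorphism of $L$. Its fixed points form the sublattice $K$. The elements $e$ and $f$ are incomparable and have the same strict lower bounds. These are therefore the elements $z\le a:=e\wedge f$. Dually, their strict upper bounds are the elements $z\ge b:=e\vee f$.
\end{proof}

\subsection{Generating sets (Proof of the lower bound in Lemma~\ref{le:ratio})}

The set $N_x$ is $x$-closed, and so is any intersection of $x$-closed sets. Hence each $S\subset N_x$ lies in a smallest $x$-closed set $\langle S\rangle_x$. The upper covers of $x$ generate $N_x$ in this sense. For every lattice and every $x\ne\hat1$, fix an inclusion-minimal set $S_x$ of upper covers of $x$ with $\langle S_x\rangle_x=N_x$. Put $S_{\hat1}=\emptyset$.

Distinct subsets of $S_x$ generate distinct $x$-closed sets. Indeed, suppose that $S',S''\subset S_x$ generate the same set and that $s\in S'\setminus S''$. Then $s\in\langle S_x\setminus\{s\}\rangle_x$, contrary to minimality. Thus
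\begin{equation}\label{eq:many}
\text{there are at least $2^{|S_x|}$ sets that are $x$-closed.}
\end{equation}

\begin{lemma}\label{le:rich}
There is an $\epsilon>0$ such that for large $n$
\[
\Prb\Big(\sum_{x\in\cL_n}|S_x|<\epsilon n^{3/2}\Big)\le2^{-c_0n^{3/2}/3}.
\]
\end{lemma}

\begin{proof}
List the elements of a lattice $L\in\scL_n$ as $x_1=\hat1,x_2,\dots,x_n$, in such a way that each $P_i=\{x_1,\dots,x_i\}$ is an up-set. We claim that this list and the sets $S_x$ determine $L$.

Suppose that the order on $P_{i-1}$ has been recovered, and write $x=x_i$. No element of $P_{i-1}$ lies below $x$, and $N_x\subset P_{i-1}$. So it suffices to find $N_x$. Call a subset of $P_{i-1}$ \emph{saturated} if it is an up-set, contains $x_1$, and contains the greatest lower bound in $P_{i-1}$ of any two of its elements whenever that bound exists. This notion refers only to the order on $P_{i-1}$.

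Let $u,v\in N_x$. If $u\wedge v>x$, then $u\wedge v$ is their greatest lower bound in $P_{i-1}$. If $u\wedge v=x$, then they have no common lower bound in $P_{i-1}$. Hence a subset of $N_x$ is saturated if and only if it is $x$-closed. In particular $N_x$ is saturated, and it is the smallest saturated set containing $S_x$. This proves the claim.

The relation $\{(x,s):s\in S_x\}$ consists of cover pairs, so it is square-free. Choose $\epsilon$ according to Lemma~\ref{le:square}(2) with $\gamma=c_0/2$. Then at most $n!\,2^{c_0n^{3/2}/2}$ lattices satisfy $\sum_x|S_x|<\epsilon n^{3/2}$. The lemma now follows from \eqref{eq:count}.
\end{proof}

We keep this $\epsilon$ from now on, and call a lattice with $n$ elements \emph{rich} if $\sum_x|S_x|\ge\epsilon n^{3/2}$.

A rich lattice $L\in\scL_n$ has an element $x$ with $|S_x|\ge\epsilon\sqrt n$. By \eqref{eq:many} and Lemma~\ref{le:insert}, at least $2^{\epsilon\sqrt n}$ lattices in $\scL_{n+1}$ restrict to $L$ on $[n]$. For large $n$ at least half of all lattices are rich, so
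\[
\ell_{n+1}\ge\tfrac12\,2^{\epsilon\sqrt n}\ell_n .
\]
This proves the lower bound in Lemma~\ref{le:ratio}.

We will mostly use it in iterated form. With $c_2=c_1/3$, we have for large $n$
\begin{equation}\label{eq:iter}
\ell_{n-k}\le2^{-c_2k\sqrt n}\,\ell_n\qquad\text{for all }0\le k\le n-1.
\end{equation}
Indeed, each of the ratios $\ell_m/\ell_{m-1}$ with $n-k<m\le n$ is at least $1$, since we may add a new greatest element. At least half of them have $m\ge n/2$.

\subsection{Deleting an element (Proof of the upper bound in Lemma~\ref{le:ratio})}

We first show that many elements are available for deletion.

\begin{lemma}\label{le:linear}
There is an $\eta>0$ such that for large $n$ every rich lattice with $n$ elements has at least $\eta n$ join-irreducible elements.
\end{lemma}

\begin{proof}
A rich lattice $L$ has at least $\epsilon n^{3/2}$ cover pairs. View them as the edges of a bipartite graph on two copies of $L$, and repeatedly delete vertices of degree less than $\epsilon\sqrt n/2$. Fewer than $\epsilon n^{3/2}$ edges disappear. Hence, with $d=\lceil\epsilon\sqrt n/2\rceil$, there are non-empty sets $X,Z\subset L$ such that every element of $X$ has at least $d$ upper covers in $Z$, and every element of $Z$ has at least $d$ lower covers in $X$.

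For $a\in L$ put $X_a=\{x\in X:x\ge a\}$, and let $k=\lceil16/\epsilon^2\rceil$. We claim that for large $n$
\begin{equation}\label{eq:jump}
|X_a|\ge k\quad\text{implies}\quad|X_a|\ge\epsilon^2n/8 .
\end{equation}
Choose distinct $x_1,\dots,x_k\in X_a$. Let $Z'$ be the set of elements of $Z$ that cover exactly one of them. Two elements have at most one common upper cover, so $|Z'|\ge k(d-k)$. Consequently there are at least $k(d-k)(d-1)$ cover pairs $(x,z)$ with $z\in Z'$ and $x\in X\setminus\{x_1,\dots,x_k\}$.

A given $x$ occurs in at most $k$ of these pairs, as it shares at most one upper cover with each $x_i$. If it occurs in two pairs $(x,z)$ and $(x,z')$, then $x=z\wedge z'\ge a$, so $x\in X_a$. Therefore
\[
k(d-k)(d-1)\le n+k|X_a|.
\]
This gives $|X_a|\ge(\epsilon^2/4-\epsilon^2/16-o(1))n$, and \eqref{eq:jump} follows.

Since $|X_{\hat0}|\ge d\ge k$, we may choose a maximal element $b$ among those with $|X_b|\ge k$. For each $x\in X_b\setminus\{b\}$ there is a join-irreducible element $j$ with $j\le x$ and $j\not\le b$. Then $x\in X_{b\vee j}$, and $|X_{b\vee j}|<k$ by the maximality of $b$. Thus there are at least $(|X_b|-1)/k$ join-irreducible elements. By \eqref{eq:jump} we may take $\eta=\epsilon^2/(9k)$.
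\end{proof}

Let $H$ denote Shannon entropy. For $i\in[n]$, let $Y_i$ be the set of elements $z\ge i$ in $\cL_n$, and write $Y=(Y_1,\dots,Y_{n-1})$. The sets $Y_1,\dots,Y_n$ determine $\cL_n$. As in Han's inequality \cite{Han}, the chain rule and the fact that conditioning does not increase entropy give
\[
\log\ell_n=H(Y_1,\dots,Y_n)\ge\sum_{i=1}^nH\big(Y_i\mid(Y_j)_{j\ne i}\big)=n\,H(Y_n\mid Y).
\]
The last equality holds because $\cL_n$ is invariant in law under relabelling. By \eqref{eq:count}, it follows that $H(Y_n\mid Y)\le C_0\sqrt n$.

Let $E$ be the event that the element $n$ is join-irreducible, and let $p=\Prb(E)$. Lemmas~\ref{le:rich} and~\ref{le:linear} show that $p\ge\eta/2$ for large $n$. The vector $Y$ records which elements lie below $n$ and how they are ordered, so it determines whether $E$ occurs. Writing $H_E$ for entropy under $\Prb(\,\cdot\mid E)$, we obtain
\[
p\,H_E(Y_n\mid Y)\le H(Y_n\mid Y)\le C_0\sqrt n .
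\]
On $E$, the restriction of $\cL_n$ to $[n-1]$ is a lattice by Lemma~\ref{le:irr}(1). This lattice and the lower cover of $n$ determine $Y$. So $Y$ takes at most $n\ell_{n-1}$ values on $E$, and
\[
\log(p\,\ell_n)=H_E(Y)+H_E(Y_n\mid Y)\le\log(n\ell_{n-1})+C_0\sqrt n/p .
\]
This completes the proof of Lemma~\ref{le:ratio}.

\subsection{Counting symmetries (Proof of Lemma~\ref{le:sym})}

Fix a permutation $\sigma$ that moves exactly $s\ge3$ points. We may assume $s\le n-2$, as automorphisms fix $\hat0$ and $\hat1$. Put
\[
k=3+\lfloor sn^{-1/3}\rfloor,\qquad\text{so that}\qquad s\le kn^{1/3}\quad\text{and}\quad k^2\le8sn^{1/3}.
\]
For a lattice $L$ with automorphism $\sigma$, let $T$ be the set of irreducible elements moved by $\sigma$.

\smallskip
\emph{Case 1: $|T|<6k$.} Let $K$ be the sublattice of fixed points. For $x\in T$, let $x_-$ be the join of the elements of $K$ below $x$, and let $x_+$ be the meet of those above $x$. Both lie in $K$. An element of $K$ lies below $x$ if and only if it is at most $x_-$, and dually.

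Hence the order on $K\cup T$ is determined by the order on $K$, the set $T$, the pairs $(x_-,x_+)$ for $x\in T$, and the order on $T$. The set $K\cup T$ contains all irreducible elements. By Lemma~\ref{le:irr}(2), the number of lattices in this case is at most
\begin{equation}\label{eq:case1}
\ell_{n-s}\cdot2^s\cdot n^{2s}\cdot2^{36k^2}\cdot s!\ \le\ 2^{O(sn^{1/3})}\,\ell_{n-s}.
\end{equation}

\smallskip
\emph{Case 2: $|T|\ge6k$.} Reversing the order exchanges the two kinds of irreducible elements. At the cost of a factor $2$, we may therefore assume that $\sigma$ moves at least $3k$ join-irreducible elements. These form a union of cycles of $\sigma$. A cycle of length $m\ge2$ contains $\lfloor m/2\rfloor\ge m/3$ elements of which none is the image of another. So there is a set $F$ of $k$ join-irreducible elements with $F\cap\sigma(F)=\emptyset$.

We record the set $F$, the lattice $L\setminus F$, and the lower cover of each element of $F$. Consider the recorded order relations together with their images under $\sigma$. All of them hold in $L$, and we claim that they include every cover pair $(x,y)$.

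If $y\in F$, then the pair was recorded. If $y\in\sigma(F)$, then it is the image of a recorded pair. Otherwise $y$ avoids both $F$ and $\sigma(F)$, while $x$ avoids at least one of these disjoint sets. The pair is then a relation of $L\setminus F$ or the image of one.

Thus the record determines $L$, and the number of lattices in this case is at most
\begin{equation}\label{eq:case2}
2\,n^{2k}\,\ell_{n-k}.
\end{equation}

\smallskip
At most $n^s$ permutations move exactly $s$ points, and $n^s\le2^{kn^{1/3}\log n}$. After multiplication by $n^s$, each of the bounds \eqref{eq:case1} and \eqref{eq:case2} is at most
\[
2^{Bjn^{1/3}\log n}\,\ell_{n-j}
\]
for an absolute constant $B$, where $j=s$ or $j=k$, respectively. For large $n$ we have $3\le j\le n-1$. Applying \eqref{eq:iter} with $n-3$ in place of $n$ bounds the last expression by
\[
2^{Bjn^{1/3}\log n-c_2(j-3)\sqrt{n-3}}\,\ell_{n-3}\ \le\ 2^{3Bn^{1/3}\log n}\,\ell_{n-3}.
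\]
Summing over $s$ and the two cases proves Lemma~\ref{le:sym}.

\subsection{Comparing the two models (Proof of Theorem~\ref{te:main})}

We have $\ell_{n-2}\le w_n\le n^2\ell_{n-2}$. Lemma~\ref{le:ratio} therefore gives $\delta_n=2^{-\Theta(\sqrt n)}$. Together with Lemma~\ref{le:sym}, it also shows that for large $n$
\begin{equation}\label{eq:beta}
\beta_n:=R_n/w_n\le2^{-c_1\sqrt n/2}.
\end{equation}
Hence \eqref{eq:burnside} becomes
\begin{equation}\label{eq:un}
n!\,u_n=\ell_n\big(1+(1+O(\beta_n))\delta_n\big).
\end{equation}

Let $\scA_n$ be the set of isomorphism classes whose automorphism group is generated by one transposition. Let $\scB_n$ be the set of all other non-rigid classes. The product of two distinct transpositions moves at least three points, so a lattice in a class of $\scB_n$ has $h\ge1$ automorphisms that move at least three points. Its group has order at most $h+1+\binom n2\le n^2h$. The class thus contributes at least $n!/n^2$ to $R_n$, and
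\begin{equation}\label{eq:B}
|\scB_n|\le n^2R_n/n!=O(\beta_n)\,\frac{w_n}{(n-2)!}.
\end{equation}

By Proposition~\ref{pr:twins}, the $w_n$ triples $(K,a,b)$ correspond bijectively to the lattices in $\scL_n$ that are preserved by exchanging $n-1$ and $n$. At most $R_n$ of these lattices belong to classes in $\scB_n$. Each class in $\scA_n$ contains exactly $(n-2)!$ of them. It follows that
\begin{equation}\label{eq:A}
|\scA_n|=(1+O(\beta_n))\frac{w_n}{(n-2)!}=(1+O(\beta_n))\frac{2\delta_n\ell_n}{n!}.
\end{equation}
It also follows that $\Prb(\cS_n\notin\scA_n)\le\beta_n$, and that $\cS_n$ is uniform on $\scA_n$ when conditioned to lie there. By \eqref{eq:B} and \eqref{eq:A}, the same two statements hold for $\cU_n$ conditioned on being non-rigid, with $O(\beta_n)$ in place of $\beta_n$. In view of \eqref{eq:beta}, this proves \eqref{eq:cond}.

The first estimate in \eqref{eq:main} follows from \eqref{eq:un}--\eqref{eq:A}. So does the second, because a class in $\scA_n$ has $n!/2$ labellings and a class in $\scB_n$ has at most that many.

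Finally, $\ell_n\le n!\,u_n\le2\ell_n$ for large $n$. A rigid class has probability $n!/\ell_n\ge1/u_n$ under $\tilde\cL_n$. A non-rigid class has probability at most $n!/(2\ell_n)\le1/u_n$. Hence
\[
\dtv(\cU_n,\tilde\cL_n)=\Prb(\cU_n\text{ is not rigid})-\Prb(\cL_n\text{ is not rigid})\sim\delta_n ,
\]
and Theorem~\ref{te:main} is proved.

\section{Proofs of the applications}\label{sec:proofapp}

\subsection{Enumeration and semilattices}

\begin{proof}[Proof of Corollary~\ref{co:enum}]
The first formula is \eqref{eq:un}, and the second follows from it and Lemma~\ref{le:ratio}. Adding a least element is a bijection from the isomorphism classes of join-semilattices with $n$ elements to those of lattices with $n+1$ elements. It preserves automorphism groups. It therefore maps each model of a random semilattice to the corresponding model of a random lattice, up to relabelling.
\end{proof}

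\subsection{Self-dual lattices}

\begin{proof}[Proof of Theorem~\ref{te:dual}]
Chains are self-dual, so the lower bounds follow from \eqref{eq:count}. Since $u_n\ge\ell_n/n!$ and $\log n!=o(n^{3/2})$, it suffices to prove the upper bound for $\cL_n$. By Lemma~\ref{le:rich}, we only need to count rich lattices.

Fix $0<\kappa<\min(\eta,1)$ with $C_0(2\kappa)^{3/2}\le c_2\kappa/2$, and put $k=\lfloor\kappa n\rfloor$. Let $L\in\scL_n$ be rich, and let $\sigma$ be an isomorphism from $L$ to its reverse. By Lemma~\ref{le:linear} we may choose a set $F$ of $k$ join-irreducible elements. The elements of $\sigma(F)$ are meet-irreducible, so those of $F\cap\sigma(F)$ are doubly irreducible.

We record $\sigma$, the set $F$, the lattice $L\setminus F$, the cover pairs inside $F\cup\sigma(F)$, and the two covers of each element of $F\cap\sigma(F)$. A cover pair that avoids $F$ is a relation of $L\setminus F$. One that avoids $\sigma(F)$ is the reversed image of such a relation. One that meets both sets lies inside their union or contains an element of their intersection, and so was recorded. Hence the record determines $L$.

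By Lemma~\ref{le:square}(1) and \eqref{eq:iter}, the number of records is at most
\[
n!\cdot2^n\cdot\ell_{n-k}\cdot2^{C_0(2k)^{3/2}}\cdot n^{2k}
\ \le\ 2^{-c_2\kappa n^{3/2}/2+O(n\log n)}\,\ell_n . \qedhere
\]
\end{proof}

\subsection{Sublattices and vertical sums}

\begin{proof}[Proof of Theorem~\ref{te:sub}]
By Theorem~\ref{te:main}, we may work with $\cL_n$. Choose $0<\alpha<\min(\eta,1)$ with $C_0\sqrt\alpha\le c_2/4$. Property~(3) follows from Lemmas~\ref{le:rich} and~\ref{le:linear} and order reversal.

For property~(1), suppose that $L$ has a sublattice $K$ with $n-s$ elements, where $1\le s<\alpha n$. For $x\notin K$, the set of elements of $K$ below $x$ is empty or has a greatest element, and dually. So at most $n^2$ possibilities describe how $x$ compares with $K$. These data, the lattice $K$, and the cover pairs inside $L\setminus K$ determine $L$. For large $n$, the number of such lattices is therefore at most
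\[
n^s\cdot\ell_{n-s}\cdot n^{2s}\cdot2^{C_0s^{3/2}}\le2^{-c_2s\sqrt n/2}\,\ell_n ,
\]
and we may sum over $s$. Removing a doubly irreducible element leaves a sublattice with $n-1$ elements, which gives the last assertion in~(1).

For property~(2), suppose that $L$ satisfies~(1) and that $x\ne\hat0,\hat1$ is comparable to all elements. Delete $x$, and delete all relations between the sets $\{z:\hat0<z<x\}$ and $\{z:x<z<\hat1\}$. The result $L'$ consists of the intervals $[\hat0,x]$ and $[x,\hat1]$ placed side by side, with their least elements identified and their greatest elements identified. It is a lattice with $n-1$ elements.

Let $Q$ be a component of the comparability graph of $L'\setminus\{\hat0,\hat1\}$. In $L$, it lies entirely below or entirely above $x$. We claim that $L\setminus Q$ is a sublattice of $L$. By duality, assume that $Q$ lies below $x$, and let $y,z\notin Q$. If $y\wedge z\in Q$, then $y,z\ge x$. If $y\vee z\in Q$, then $y=z=\hat0$. Both conclusions contradict their hypotheses, which proves the claim.

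Property~(1) now gives $|Q|\ge\alpha n$, so there are at most $1/\alpha$ components. The lattice $L$ is determined by $x$, by $L'$, and by the set of components that lay below $x$. Hence there are at most $n\,2^{1/\alpha}\ell_{n-1}$ such lattices, and Lemma~\ref{le:ratio} completes the proof.
\end{proof}

\end{document}
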